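\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fr}[1]{\langle#1\rangle}
\newcommand{\intdist}[1]{|\langle#1\rangle|}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\numberwithin{equation}{section}

\title{Counterexamples to the $p(t)$-adic Littlewood Conjecture\\ With Arbitrarily Many Additional Factors}
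\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The $t$-adic Littlewood Conjecture ($t$-$LC$) over $\F_q$ predicts that, for every Laurent series $\Theta$, the product $|N|\cdot|N|_t\cdot\intdist{N\Theta}$ takes arbitrarily small values on nonzero polynomials $N$. Garrett and Robertson disproved it in characteristic 5 with the Second Level Paperfolding series, and Lai and Sprang have since disproved it in every odd characteristic.\\

\noindent This paper shows that these series satisfy a stronger inequality. For each such $\Theta$ there are Laurent series $\Phi_1,\Phi_2,\dots$ such that
\[\inf_{N\neq0}\ |N|\cdot|N|_t\cdot\intdist{N\Theta}\cdot\intdist{N\Phi_1}^{\delta}\cdots\intdist{N\Phi_r}^{\delta}>0\]
for every $r\ge1$ and every $0\le\delta<1$. The earlier theorems are the case $\delta=0$. No exponent $\delta>1$ is possible. The exponent $\delta=1$, which is not reached here, would disprove the Littlewood Conjecture itself over $\F_q$. The result transfers from $t$ to every irreducible polynomial $p(t)$.\\

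\noindent The proof uses no computation. It combines a polynomial bound on the number of local patterns formed by the good approximations to $\Theta$ with a random construction carried out at every dyadic scale.
\end{abstract}

\section{Introduction}
For a real number $x$, write $\intdist{x}$ for its distance to $\Z$. The \textbf{Littlewood Conjecture} ($LC$) asks whether $\inf_{n\ge1}n\cdot\intdist{nx}\cdot\intdist{ny}=0$ for all real $x$ and $y$. The $p$\textbf{-adic Littlewood Conjecture} of de Mathan and Teuli\'e \cite{dMT} asks the same with the $p$-adic norm $|n|_p$ in place of $\intdist{ny}$. Both are open. Both become false once the product is multiplied by $\log n\cdot\log\log n$, by work of Badziahin \cite{Bad} and of Badziahin and Velani \cite{BV} respectively.\\

\noindent This paper concerns their analogues over a finite field $\F_q$. A nonzero Laurent series $X\in\F_q((t^{-1}))$ has \textbf{norm} $|X|=q^{\deg X}$, where $\deg X$ is the largest exponent of $t$ occurring in $X$. By convention, $\deg 0=-\infty$. The \textbf{fractional part} $\fr{X}$ is the sum of the terms of $X$ with negative exponent. If $p(t)$ is irreducible and $N\in\F_q[t]$ is nonzero, let $\nu_{p(t)}(N)$ be the multiplicity of $p(t)$ in $N$, and put $|N|_{p(t)}=|p(t)|^{-\nu_{p(t)}(N)}$. Infima over $N\neq0$ are always taken over $\F_q[t]\backslash\{0\}$. In this language, $LC$ over $\F_q$ is the statement that
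\begin{equation}\label{LC}
\inf_{N\neq0}|N|\cdot\intdist{N\Theta}\cdot\intdist{N\Phi}=0\qquad\text{for all }\Theta,\Phi\in\F_q((t^{-1})),
\end{equation}
and its $p(t)$-adic counterpart reads as follows.

\begin{conjecture}[$p(t)$-$LC$, de Mathan and Teuli\'e \cite{dMT}]\label{ptLC}
If $p(t)\in\F_q[t]$ is irreducible and $\Theta\in\F_q((t^{-1}))$, then
\[\inf_{N\neq0}|N|\cdot|N|_{p(t)}\cdot\intdist{N\Theta}=0.\]
\end{conjecture}

\noindent Statement (\ref{LC}) is open over every finite field (see \cite{Hofer} for a recent account). Conjecture \ref{ptLC}, on the other hand, is false. Adiceam, Nesharim and Lunnon \cite{ANL} disproved $t$-$LC$ in characteristic 3, and Robertson \cite{Rob} showed that a counterexample for $t$ yields one for every $p(t)$. Garrett and Robertson \cite{GR} treated characteristics 5, 7 and 11, Adiceam and Badziahin \cite{AB} all characteristics congruent to 3 modulo 4, and Lai and Sprang \cite{LS} all odd characteristics. Badziahin, Pavlenkov and Zorin \cite{BPZ} then bounded the size of the set of counterexamples from below. Two of these results are used here.

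\begin{theorem}\label{known}
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Garrett and Robertson \cite{GR})} For $i\ge1$, let $o(i)\in\{1,3,5,7\}$ be the residue modulo $8$ of the odd part of $i$. If $q$ is a power of $5$, then the Second Level Paperfolding series
\[\Xi(t)=\sum_{i\ge1}\frac{o(i)-1}{2}\,t^{-i}\]
is a counterexample to $t$-$LC$ over $\F_q$.
\item \textup{(Lai and Sprang \cite[Theorem 1.2]{LS})} Let $q$ be a power of an odd prime $p$, let $2^v$ be the largest power of $2$ dividing $p-1$, and let $Z=\{\zeta\in\F_p:\zeta^{2^{v-1}}=-1\}$. Then
\[\Lambda(t)=\sum_{k\ge0}\sum_{\zeta\in Z}\frac{t^{2^k}}{t^{2^{k+1}}-\zeta}\]
is a counterexample to $t$-$LC$ over $\F_q$.
\end{enumerate}
\end{theorem}

\noindent These series have a feature in common.

\begin{definition}\label{folding}
A Laurent series $\Theta=\sum_{i\ge1}\theta_it^{-i}$ is of \textbf{folding type} if there is an even integer $T\ge2$ such that $\theta_{2i}=\theta_i$ for every $i\ge1$ and $\theta_{i+T}=\theta_i$ for every odd $i\ge1$.
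\end{definition}

\noindent For $\Xi$ one can take $T=8$. The coefficient of $t^{-(2j+1)2^k}$ in $\Lambda$ is $\sum_{\zeta\in Z}\zeta^j$, so $T=2^{v+1}$ works for $\Lambda$. The main result is that, for a counterexample of folding type, the product in $t$-$LC$ stays bounded below after any number of further Littlewood factors are inserted, each with any exponent less than 1.

\begin{theorem}\label{main}
Let $\Theta\in\F_q((t^{-1}))$ be a counterexample to $t$-$LC$ of folding type. Then there are $\Phi_1,\Phi_2,\ldots\in\F_q((t^{-1}))$ such that, for every $r\ge1$ and every $0\le\delta<1$,
\begin{equation}\label{mainineq}
\inf_{N\neq0}\ |N|\cdot|N|_t\cdot\intdist{N\Theta}\cdot\prod_{i=1}^r\intdist{N\Phi_i}^{\delta}>0.
\end{equation}
More precisely, for every $r\ge1$ and every $\frac12<\alpha<1$ there is $C>0$ with the following property. For all $N\neq0$, the product $\pi_r(N)=\prod_{i=1}^r\intdist{N\Phi_i}$ is nonzero and
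\begin{equation}\label{fineineq}
|N|\cdot|N|_t\cdot\intdist{N\Theta}\cdot\pi_r(N)\ \ge\ \exp\left(-C\left(\log\frac1{\pi_r(N)}\right)^{\alpha}\right).
\end{equation}
\end{theorem}

\noindent In contrast with the logarithmic losses in \cite{Bad,BV}, the loss in (\ref{fineineq}) depends only on the new factors and not on $|N|$. This is why (\ref{fineineq}) contains the failure of $t$-$LC$. Combining Theorems \ref{known} and \ref{main} with the substitution $t\mapsto p(t)$ of \cite{Rob} gives an unconditional statement.

\begin{cor}\label{maincor}
Let $q$ be odd and let $\Theta=\Lambda$, or let $q$ be a power of $5$ and let $\Theta=\Xi$. Then there are $\Phi_1,\Phi_2,\ldots\in\F_q((t^{-1}))$ such that, for every irreducible $p(t)\in\F_q[t]$, every $r\ge1$ and every $0\le\delta<1$,
\[\inf_{N\neq0}\ |N|\cdot|N|_{p(t)}\cdot\intdist{N\cdot\Theta(p(t))}\cdot\prod_{i=1}^r\intdist{N\cdot\Phi_i(p(t))}^{\delta}>0.\]
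\end{cor}

\noindent The next statement shows that the threshold $1$ for $\delta$ is optimal, and that typical series $\Phi_i$ do not work.

\begin{prop}\label{sharp}
Let $r\ge1$ and $\Theta,\Phi_1,\dots,\Phi_r\in\F_q((t^{-1}))$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Inequality \textup{(\ref{mainineq})} is false for every $\delta>1$.
\item If \textup{(\ref{mainineq})} holds with $\delta=1$, then $(\Theta,\Phi_1)$ is a counterexample to \textup{(\ref{LC})}.
\item Given $\Theta$ and $\delta>0$, inequality \textup{(\ref{mainineq})} is false for Haar almost every $\Phi_1$.
\end{enumerate}
\end{prop}

\noindent The endpoint $\delta=1$ is not settled here, and neither is $t$-$LC$ in characteristic 2.\\

\noindent The difficulty in Theorem \ref{main} comes from the factor $|N|_t$. Each shift $t^u\Theta$ has its own sequence of good approximations, so the number of conditions which the $n^{\text{th}}$ coefficient of $\Phi_i$ must meet grows with $n$. The series $\Phi_i$ are therefore built so that these conditions repeat. This is in the spirit of \cite{ANL,GR}, where a computer shows that a number wall is assembled from finitely many tiles. Here, it is proved by hand that only polynomially many patterns of a given size occur. The $\Phi_i$ are then sums of random blocks, one for each dyadic scale. The blocks become increasingly sparse, so that the large ones create few new patterns at small scales. A Vandermonde argument shows that each block is effective at its own scale whatever the other blocks are.\\

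\noindent Section \ref{sect:corr} turns Theorem \ref{main} into a statement about dimensions of spaces of polynomials. Section \ref{sect:patterns} counts patterns. Section \ref{sect:constr} constructs the $\Phi_i$ and completes all the proofs, and Section \ref{sect:end} lists the questions left open.

\section{The Correspondence Between Littlewood Products and Defects}\label{sect:corr}
\noindent From now until the proof of Theorem \ref{main} is complete, $\Theta$ is a fixed counterexample to $t$-$LC$ of folding type, and $T$ is as in Definition \ref{folding}. Thus there is an integer $c\ge1$ such that
\begin{equation}\label{kappa}
\kappa(N):=\deg N-\nu_t(N)+\deg\fr{N\Theta}\ \ge\ -c\qquad\text{for all }N\neq0.
\end{equation}
Implied constants depend only on $q$, $T$ and $c$ unless stated otherwise. The \textbf{first $\ell$ digits} of a Laurent series $X$ are its coefficients of $t^{-1},\dots,t^{-\ell}$. They all vanish exactly when $\deg\fr{X}<-\ell$. Since $\fr{gX}=\fr{g\fr{X}}$ for a polynomial $g$, one has
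\begin{equation}\label{mult}
\deg\fr{gX}\le\deg g+\deg\fr{X}.
\end{equation}

\begin{definition}
A \textbf{box} is a triple of integers $\beta=(u,n,m)$ with $u\ge0$. Its \textbf{width} is $w(\beta)=n-u-m$, and its associated $\F_q$-vector space is
\[V(\beta)=\{N\in\F_q[t]:\ t^u\mid N,\ \ \deg N\le n,\ \ \deg\fr{N\Theta}\le-m\}.\]
Let $\bF=(F_1,\dots,F_r)$ be a tuple of Laurent series and let $\bl=(\ell_1,\dots,\ell_r)$ be a tuple of nonnegative integers, with sum $\|\bl\|$. Define
\[V(\beta;\bF,\bl)=\{N\in V(\beta):\ \text{the first $\ell_i$ digits of $NF_i$ vanish for each }i\}.\]
The \textbf{defect} of $\bF$ at scale $L\ge0$ is
\[\Delta_L(\bF)=\max\{\dim V(\beta;\bF,\bl):\ w(\beta)\le\|\bl\|\le L\}.\]
\end{definition}

\noindent The defect is nondecreasing in $L$. It does not decrease when further series are appended to $\bF$, as the new $\ell_i$ may be taken to be zero. It is finite by the following lemma.

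\begin{lemma}\label{dim}
Let $\beta$ be any box.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every nonzero $N\in V(\beta)$ has $\kappa(N)\le w(\beta)$, and $\dim V(\beta)\le\max\{0,w(\beta)+c+1\}$.
\item If $\|\bl\|\le L$, then $\dim V(\beta;\bF,\bl)\le\Delta_L(\bF)+\max\{0,w(\beta)-\|\bl\|\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound on $\kappa(N)$ is immediate. Together with (\ref{kappa}), it shows that $V(\beta)=\{0\}$ when $w(\beta)<-c$. Increasing $m$ by one lowers the width by one and imposes at most one linear condition. For (i), repeat this until the width is at most $-c-1$. For (ii), repeat it until the width is at most $\|\bl\|$.
\end{proof}

\noindent A polynomial with a very small Littlewood product has many multiples with a small product, and so it forces a large defect.

\begin{lemma}\label{corr}
Let $\bPhi=(\Phi_1,\dots,\Phi_r)$ and $0<\alpha<1$. Suppose that $\Delta_L(\bPhi)\le C_1L^\alpha$ for some $C_1$ and all $L\ge1$. Then $\pi_r(N)\neq0$ for all $N\neq0$, inequality \textup{(\ref{fineineq})} holds for some $C$, and \textup{(\ref{mainineq})} holds for all $0\le\delta<1$.
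\end{lemma}
\begin{proof}
Let $N\neq0$. Let $\bl$ be any tuple such that the first $\ell_i$ digits of $N\Phi_i$ vanish for each $i$, and put $L=\|\bl\|$. It is claimed that
\begin{equation}\label{claim}
L\le\kappa(N)+(r+2)\Delta_L(\bPhi).
\end{equation}
One may assume $L\ge\kappa(N)$. Set
\[h=\left\lfloor\frac{L-\kappa(N)}{r+2}\right\rfloor,\qquad\beta=\big(\nu_t(N),\ \deg N+h,\ -\deg\fr{N\Theta}-h\big),\qquad\ell_i'=\max\{0,\ell_i-h\}.\]
By (\ref{mult}), $gN\in V(\beta;\bPhi,\bl')$ whenever $\deg g\le h$. Moreover, $w(\beta)=\kappa(N)+2h\le L-rh\le\|\bl'\|\le L$. Hence $h+1\le\Delta_L(\bPhi)$, which gives (\ref{claim}).\\

\noindent As $\alpha<1$, (\ref{claim}) bounds $L$ in terms of $N$, so no $\fr{N\Phi_i}$ is zero. Now take each $\ell_i$ maximal, so that $\pi_r(N)=q^{-L-r}$. The left side of (\ref{fineineq}) equals $q^{\kappa(N)-L-r}$, which by (\ref{claim}) is at least $q^{-r-(r+2)C_1(L+r)^\alpha}$. This proves (\ref{fineineq}). Inequality (\ref{mainineq}) follows on multiplying by $\pi_r(N)^{\delta-1}$, because $(1-\delta)x-Cx^\alpha$ is bounded below for $x\ge0$.
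\end{proof}

\section{Counting the Patterns of a Series of Folding Type}\label{sect:patterns}
\noindent The defect is a maximum over infinitely many boxes. This section shows that, for suitable $\bF$, only few of them need to be examined.

\subsection{Changing Scale}
\noindent Put $b(t)=t^T-1$. By Definition \ref{folding}, the coefficients of $\Theta(t)-\Theta(t^2)=\sum_{i\text{ odd}}\theta_it^{-i}$ are periodic with period $T$, so $b(t)(\Theta(t)-\Theta(t^2))$ is a polynomial. If $s\le S$ are powers of 2, then $b(t^s)$ divides $b(t^S)$, and a telescoping sum gives
\begin{equation}\label{funceq}
b(t^S)\big(\Theta(t^s)-\Theta(t^S)\big)\in\F_q[t].
\end{equation}
For a power of two $S$, define the $\F_q$-vector space
\[\M_S=\left\{a\,\frac{\Theta(t^S)}{b(t^S)}+\frac{a'}{b(t^S)^2}\ :\ a,a'\in\F_q[t],\ \deg a\le2TS\right\}.\]
It contains $\F_q[t]$, so it is closed under taking fractional parts. If $s,\sigma\le S$ are powers of 2 and $a,a'\in\F_q[t]$, then
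\begin{equation}\label{member}
\frac{a\,\Theta(t^s)+a'}{b(t^\sigma)}\in\M_S\qquad\text{whenever }\deg a\le T\sigma+S.
\end{equation}
To see this, multiply the numerator and the denominator by $b(t^S)/b(t^\sigma)$ and apply (\ref{funceq}). In particular, $\Theta\in\M_S$.\\

\noindent Every polynomial can be written uniquely as $N=\sum_{k=0}^{S-1}t^kN_k(t^S)$. The polynomials $N_k$ are the $S$\textbf{-sections} of $N$. This decomposition is standard in the theory of automatic sequences \cite{AS}, and the case $S=2$ underlies the descent in \cite{LS}. For any Laurent series $G$, any $e\in\Z$ and any $0\le k<S$,
\begin{equation}\label{section}
\text{the coefficient of $t^{k+Se}$ in $N(t)G(t^S)$ equals the coefficient of $t^e$ in $N_kG$.}
\end{equation}
Note that $k+Se<0$ if and only if $e<0$. Also, by (\ref{funceq}),
\begin{equation}\label{swap}
\fr{b(t^S)\fr{N\Theta}}=\fr{N(t)\cdot(b\Theta)(t^S)}.
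\end{equation}

\begin{lemma}\label{coarse}
Let $S$ be a power of $2$ and let $\beta=(u,n,m)$ be a box. Put $u'=\lfloor u/S\rfloor$, $n'=\lfloor n/S\rfloor$, $m'=\lfloor m/S\rfloor$ and $\beta'=(u',n'+T,m'-T)$. Then $w(\beta')\le w(\beta)/S+2T+2$, and every $S$-section $N_k$ of every $N\in V(\beta)$ satisfies $bN_k\in V(\beta')$.
\end{lemma}
\begin{proof}
The bound on the width is clear, as are the relations $t^{u'}\mid N_k$ and $\deg N_k\le n'$. The left side of (\ref{swap}) has degree at most $TS-m$. So if $t^e$ occurs in $\fr{N_kb\Theta}$, then (\ref{section}) gives $k+Se\le TS-m$, whence $e\le T-m'$.
\end{proof}

\subsection{Patterns}
\noindent Fix a scale $L\ge1$ and a box $\beta=(u,n,m)$ of width at most $L$. For a polynomial $N$, let $\tau_\beta(N)\in\F_q^{L+c+1}$ list the coefficients of $t^n,t^{n-1},\dots,t^{n-L-c}$ in $N$. The kernel of $\tau_\beta$ on $V(\beta)$ is $V(u,n-L-c-1,m)$, which is trivial by Lemma \ref{dim}.

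\begin{definition}
The \textbf{pattern} of a Laurent series $X$ on $\beta$ at scale $L$ is the subspace
\[\big\{\big(\tau_\beta(N),\ \text{first $L$ digits of }NX\big):\ N\in V(\beta)\big\}\subset\F_q^{L+c+1}\times\F_q^L.\]
Given a nonempty family $\mathcal F$ of Laurent series, two boxes of width at most $L$ are in the same $(L,\mathcal F)$\textbf{-class} if every $X\in\mathcal F$ has the same pattern on both.
\end{definition}

\noindent As $\tau_\beta$ is injective on $V(\beta)$, a pattern is the graph of a linear map defined on $\tau_\beta(V(\beta))$, and this map depends linearly on $X$. Two facts follow.
\begin{enumerate}[label=(P\arabic*)]
\item The number of $(L,\mathcal F\cup\mathcal F')$-classes is at most the product of the numbers for $\mathcal F$ and for $\mathcal F'$.
\item If the entries of $\bF$ lie in the $\F_q$-span of $\mathcal F$ and $\|\bl\|\le L$, then $\dim V(\beta;\bF,\bl)$ depends on $\beta$ only through its $(L,\mathcal F)$-class.
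\end{enumerate}

\begin{prop}\label{count}
There is a constant $C_0$, depending only on $q$ and $T$, with the following property. Let $S\ge L+c$ be a power of $2$, let $G$ be any Laurent series, and let $\mathcal F=\M_S\cup\{G(t^S)\}$. Then there are at most $C_0S^4$ distinct $(L,\mathcal F)$-classes.
\end{prop}
\begin{proof}
Let $\beta=(u,n,m)$ have width at most $L$. If $m<1$, then replacing $m$ with $1$ changes neither $V(\beta)$ nor $\tau_\beta$, and lowers the width. So assume $m\ge1$. In the notation of Lemma \ref{coarse}, let $W=\{M\in\F_q[t]:bM\in V(\beta')\}$. Define a linear map $\lambda:W\to\F_q^{6T+6}$ by letting $\lambda(M)$ list
\begin{itemize}
\item the coefficients of $t^{u'}$, $t^{n'-1}$ and $t^{n'}$ in $M$;
\item the coefficients of $t^{T-m'-1}$ and $t^{T-m'}$ in $\fr{bM\Theta}$;
\item the first $3T$ digits of $M\Theta/b$, the first $3T$ digits of $M/b^2$, and the first digit of $MG$.
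\end{itemize}
The \textbf{signature} of $\beta$ consists of the residues of $u$, $n$ and $m$ modulo $S$, the integer $m_0=\min\{m-1,TS\}$, and the subspace $\lambda(W)$. There are at most $C_0S^4$ signatures, so it suffices to show that the signature determines the class.\\

\noindent Let $\widetilde V$ be the space of polynomials whose $S$-sections all lie in $W$. It contains $V(\beta)$ by Lemma \ref{coarse}. As $N$ ranges over $\widetilde V$, the vector $x(N)=(\lambda(N_0),\dots,\lambda(N_{S-1}))$ ranges over the whole of $\lambda(W)^S$. For $N\in\widetilde V$, each item below is obtained from $x(N)$ by a rule which depends on $\beta$ only through its signature.
\begin{enumerate}[label=(\alph*)]
\item \textit{The vector $\tau_\beta(N)$.} Since $L+c\le S$, its entries are coefficients of $t^{n'-1}$ or $t^{n'}$ in the $N_k$. Their positions are determined by $n$ modulo $S$.

\item \textit{Whether $t^u\mid N$ and $\deg N\le n$.} As $b(0)\neq0$, all exponents occurring in $N$ lie in $[Su',S(n'+1))$. So these conditions say that $t^{u'}$ does not occur in $N_k$ for $k<u-Su'$, and that $t^{n'}$ does not occur in $N_k$ for $k>n-Sn'$.

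\item \textit{The first $S$ digits of $N\cdot G(t^S)$, and the first $TS$ digits of $NH$ for a given $H\in\M_S$.} The former are given by (\ref{section}). For the latter, write $H=a\cdot(\Theta/b)(t^S)+a'\cdot(1/b^2)(t^S)$. Reducing $a'$ modulo $b(t^S)^2$ changes no digit of $NH$, so one may assume that both $a$ and $a'$ have degree at most $2TS$. The required digits are then fixed linear combinations of the first $3TS$ digits of $N\cdot(\Theta/b)(t^S)$ and of $N\cdot(1/b^2)(t^S)$. By (\ref{section}), these are entries of $x(N)$.

\item \textit{Whether $\deg\fr{N\Theta}\le-m$.} This holds if and only if the first $m_0$ digits of $N\Theta$ vanish and the series (\ref{swap}) has degree at most $TS-m$. Indeed, both conditions are necessary, and the first is sufficient when $m_0=m-1$. When $m_0=TS$, the first condition makes $b(t^S)\fr{N\Theta}$ equal to its own fractional part, and the second then gives $\deg\fr{N\Theta}\le-m$.

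The first condition is covered by (c), as $\Theta\in\M_S$. For the second, recall that $\deg\fr{bN_k\Theta}\le T-m'$ for all $k$. By (\ref{section}), the condition therefore says that the coefficient of $t^{T-m'-\epsilon}$ in $\fr{bN_k\Theta}$ vanishes for all $\epsilon\in\{0,1\}$ and all $k$ with $k-\epsilon S>-(m-Sm')$.
\end{enumerate}
By (b) and (d), the signature determines the set $\{x(N):N\in V(\beta)\}$. By (a) and (c), it then determines the pattern of every member of $\mathcal F$.
\end{proof}

\section{Construction of the Additional Series}\label{sect:constr}
\noindent In view of Lemma \ref{corr}, the aim is to find series whose defect at scale $L$ is at most $L^{1/2+o(1)}$. There are two stages:
\begin{enumerate}
\item For each dyadic scale, a tuple with small defect at that one scale is found and then made sparse.
\item These tuples are multiplied by random polynomials and added together.
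\end{enumerate}

\subsection*{Part 1: A Single Scale}

\begin{lemma}\label{uniform}
Let $L\ge c$, and let $B$ be a polynomial with $B(0)\neq0$ and $\deg B\ge3L$. Let $a$ and $a'$ be independent and uniformly distributed among the polynomials of degree less than $\deg B$. If $N\neq0$ and $\kappa(N)\le L$, then the first $L$ digits of $N(a\Theta+a')/B$ are uniformly distributed in $\F_q^L$.
\end{lemma}
\begin{proof}
Suppose that $\gamma\mid B$, that $\deg\gamma\le2L$, and that $Y$ is uniformly distributed among the multiples of $\gamma$ modulo $B$. Then $\fr{Y/B}=Y'/(B/\gamma)$, where $Y'$ is uniform of degree less than $d=\deg(B/\gamma)$. The linear map taking $Y'$ to the first $d$ digits of this fraction is injective, and hence bijective. As $d\ge L$, the first $L$ digits of $Y/B$ are uniform. This observation is applied in two cases. Write $N\Theta=Q+\varepsilon$ with $Q\in\F_q[t]$ and $\varepsilon=\fr{N\Theta}$.\\

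\noindent If $\deg\varepsilon\ge-L$, then $\deg N-\nu_t(N)=\kappa(N)-\deg\varepsilon\le2L$. Since $t\nmid B$, the polynomial $\gamma=\gcd(N,B)$ has degree at most $2L$. Fix $a$ and apply the observation to $Y=a'N$.\\

\noindent If $\deg\varepsilon<-L$, then $a\varepsilon/B$ does not contribute to the first $L$ digits. They are therefore those of $Y/B$ with $Y=aQ+a'N$, which is uniform among the multiples of $\gamma=\gcd(Q,N,B)$ modulo $B$. Now $\fr{(N/\gamma)\Theta}=\varepsilon/\gamma$ and $t\nmid\gamma$, so $-c\le\kappa(N/\gamma)=\kappa(N)-2\deg\gamma$. Hence $\deg\gamma\le(L+c)/2\le L$, and the observation applies again.
\end{proof}

\begin{prop}\label{block}
There is $j_0\ge1$ such that, for each $j\ge j_0$, there is a $j$-tuple $\bPsi^{(j)}$ with $\Delta_{2^j}(\bPsi^{(j)})\le j^3$ whose entries have the form
\[\Psi_i^{(j)}=\frac{a_i\Theta+a_i'}{b(t^{D_j})},\qquad\text{where }D_j=2^{j+2}\text{ and }\deg a_i,\deg a_i'<TD_j.\]
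\end{prop}
\begin{proof}
Put $L=2^j$ and assume $L\ge c$. Choose all the $a_i$ and $a_i'$ independently and uniformly. Suppose that $w(\beta)\le\|\bl\|\le L$. By Lemmas \ref{dim} and \ref{uniform}, the space $V(\beta)$ has at most $q^{\|\bl\|+c+1}$ elements, and each nonzero one lies in $V(\beta;\bPsi^{(j)},\bl)$ with probability $q^{-\|\bl\|}$. Markov's inequality shows that
\[\mathbb P\big(\dim V(\beta;\bPsi^{(j)},\bl)>j^3\big)\le q^{c+1-j^3}.\]
By (\ref{member}), the entries of $\bPsi^{(j)}$ lie in $\M_{D_j}$ for every choice of the $a_i$ and $a_i'$. By (P2), for each $\bl$ it is therefore enough to test one box of width at most $\|\bl\|$ from each $(L,\M_{D_j})$-class containing such a box. There are at most $(L+1)^j$ tuples $\bl$, and at most $C_0D_j^4$ classes by Proposition \ref{count}. So the probability that $\Delta_L(\bPsi^{(j)})>j^3$ is at most $2^{O(j^2)}q^{-j^3}$, which is less than 1 for large $j$.
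\end{proof}

\noindent Replacing $t$ with $t^s$ makes a tuple sparse, and multiplies its defect by roughly $s$ at worst.

\begin{lemma}\label{dilate}
For every $r$-tuple $\bPsi$ of Laurent series and every power of two $s$,
\[\Delta_L\big(\bPsi(t^s)\big)\le s\big(\Delta_L(\bPsi)+(r+2)(T+1)\big).\]
\end{lemma}
\begin{proof}
Let $w(\beta)\le\|\bl\|\le L$. Let $\beta'$ be given by Lemma \ref{coarse} with $S=s$, and put $\ell_i'=\max\{0,\lfloor\ell_i/s\rfloor-T\}$. Take $N\in V(\beta;\bPsi(t^s),\bl)$, with $s$-sections $N_k$. By (\ref{section}), the first $\lfloor\ell_i/s\rfloor$ digits of $N_k\Psi_i$ vanish. By Lemma \ref{coarse} and (\ref{mult}), the injective linear map $N\mapsto(bN_0,\dots,bN_{s-1})$ therefore takes values in $V(\beta';\bPsi,\bl')^s$. Finally, $\|\bl'\|\le L$ and
\[w(\beta')-\|\bl'\|\le\frac{w(\beta)}s+2T+2-\frac{\|\bl\|}s+r(T+1)\le(r+2)(T+1),\]
so Lemma \ref{dim}(ii) concludes the proof.
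\end{proof}

\subsection*{Part 2: Combining the Scales}
\noindent The next lemma says that if $\bPsi$ has small defect, then on a given box $\bF+g\bPsi$ behaves well for all but a few polynomials $g$ of small degree. Nothing is assumed about $\bF$. The proof is an approximate version of the classical argument that eigenspaces with distinct eigenvalues are independent.

\begin{lemma}\label{pencil}
Let $\bF$ and $\bPsi$ be $r$-tuples of Laurent series, let $h,\mu\ge1$ be integers, and suppose that $w(\beta)\le\|\bl\|\le L$. Then fewer than $\mu$ polynomials $g$ of degree at most $h$ satisfy
\[\dim V(\beta;\bF+g\bPsi,\bl)>\frac{L+c+1}{\mu}+\Delta_L(\bPsi)+(r+2)\mu h.\]
\end{lemma}
\begin{proof}
Put $E=\Delta_L(\bPsi)+(r+2)\mu h$. Let $g_1,\dots,g_\mu$ be distinct polynomials of degree at most $h$, and let
\[K=\prod_{k=1}^{\mu}V(\beta;\bF+g_k\bPsi,\bl).\]
It suffices to prove that $\dim K\le L+c+1+\mu E$. For $0\le e<\mu$, define a linear map $y_e:K\to\F_q[t]$ by
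\[y_e(x_1,\dots,x_\mu)=\sum_{k=1}^\mu g_k^{\,e}x_k,\]
where $g_k^0=1$. The Vandermonde matrix $(g_k^{\,e})$ is invertible over $\F_q(t)$, so these maps have trivial common kernel. Hence
\begin{equation}\label{chain}
\dim K\le\dim y_0(K)+\sum_{e=0}^{\mu-2}\dim y_{e+1}(\ker y_e).
\end{equation}
The first term is at most $\dim V(\beta)\le L+c+1$.\\

\noindent Write $\beta=(u,n,m)$, and put $\beta^+=(u,n+\mu h,m-\mu h)$ and $\ell_i'=\max\{0,\ell_i-\mu h\}$. Let $x\in K$ and $0\le e\le\mu-2$. By (\ref{mult}), one has $y_{e+1}(x)\in V(\beta^+)$, and the first $\ell_i'$ digits of
\[\sum_{k=1}^\mu g_k^{\,e}\cdot x_k(F_i+g_k\Psi_i)=y_e(x)F_i+y_{e+1}(x)\Psi_i\]
vanish. Therefore $y_{e+1}(\ker y_e)\subset V(\beta^+;\bPsi,\bl')$. Since $w(\beta^+)-\|\bl'\|\le(r+2)\mu h$, Lemma \ref{dim}(ii) bounds each term of the sum in (\ref{chain}) by $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $j\ge j_0$, fix $\bPsi^{(j)}$ as in Proposition \ref{block}, and set $\Psi_i^{(j)}=0$ for $i>j$. Put $s_j=2^{\lfloor\sqrt j\rfloor}$. Let $(g_j)_{j\ge j_0}$ be independent, with $g_j$ uniformly distributed among the $q^{j^3}$ polynomials of degree less than $j^3$. Define
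\[X_i^{(j)}=\big\langle g_j(t^{s_j})\,\Psi_i^{(j)}(t^{s_j})\big\rangle\qquad\text{and}\qquad\Phi_i=\sum_{j\ge j_0}X_i^{(j)}.\]
Each $X_i^{(j)}$ is a power series in $t^{-s_j}$ with no constant term, so the sum converges.\\

\noindent Fix a large $j$ and put $L=2^j$. Condition on all $g_k$ with $k\neq j$. This fixes the series $F_i=\Phi_i-X_i^{(j)}$ for $1\le i\le j$.\\

\noindent\textbf{Step 1: Reduction to few boxes.} Put $J=(j+1)^2$, $S=2^{j+1}$ and $S'=2^{J+j+2}$. If $k\ge J$, then $S$ divides $s_k$. Hence
\[\sum_{k\ge J}X_i^{(k)}=G_i(t^S)\]
for a Laurent series $G_i$ which does not depend on $g_j$. If $k<J$, then $s_k\le2^j$, so $s_kk^3\le s_kD_k\le S'$. Applying (\ref{member}) with $s=s_k$ and $\sigma=s_kD_k$ shows that $X_i^{(k)}\in\M_{S'}$. Thus, for every value of $g_j$, the series $\Phi_1,\dots,\Phi_j$ lie in the span of the family
\[\mathcal F=\M_{S'}\cup\{G_1(t^S),\dots,G_j(t^S)\},\]
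and this family does not depend on $g_j$. As $S'\ge S\ge L+c$, Proposition \ref{count} and (P1) bound the number of $(L,\mathcal F)$-classes by
\[C_0(S')^4\cdot(C_0S^4)^j=2^{O(j^2)}.\]
For each of the at most $(L+1)^j$ tuples $\bl$ with $\|\bl\|\le L$, select one box of width at most $\|\bl\|$ from each class containing such a box. This gives a list of $2^{O(j^2)}$ pairs $(\beta,\bl)$ which does not depend on $g_j$. By (P2), the maximum defining $\Delta_L(\Phi_1,\dots,\Phi_j)$ is attained on this list.\\

\noindent\textbf{Step 2: Choice of $g_j$.} Up to polynomials, which affect no digits, $(\Phi_1,\dots,\Phi_j)$ equals $\bF+g_j(t^{s_j})\bPsi^{(j)}(t^{s_j})$. Apply Lemma \ref{pencil} to each pair on the list, with $\bPsi=\bPsi^{(j)}(t^{s_j})$, $h=s_jj^3$ and $\mu=2^{\lceil j/2\rceil}$. Bound $\Delta_L(\bPsi)$ by Proposition \ref{block} and Lemma \ref{dilate}. Each pair excludes fewer than $\mu$ values of $g_j$. So for all but $2^{O(j^2)}$ values of $g_j$,
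\begin{equation}\label{final}
\Delta_{2^j}(\Phi_1,\dots,\Phi_j)\le\frac{2^j+c+1}{\mu}+s_j\big(j^3+(j+2)(T+1)\big)+(j+2)\mu s_jj^3.
\end{equation}
The right side is $O\big(j^4\,2^{j/2+\sqrt j}\big)$.\\

\noindent\textbf{Step 3: Conclusion.} The estimates above are uniform in the conditioned polynomials, so (\ref{final}) fails with probability at most $2^{O(j^2)}q^{-j^3}$. This is summable in $j$. By the Borel--Cantelli lemma, there is a choice of $(g_j)$ for which (\ref{final}) holds for all large $j$. Fix such a choice, and let $r\ge1$ and $\frac12<\alpha<1$. For large $L$, take $j$ with $2^{j-1}<L\le2^j$. Then $j\ge r$ and
\[\Delta_L(\Phi_1,\dots,\Phi_r)\le\Delta_{2^j}(\Phi_1,\dots,\Phi_j)\le L^\alpha.\]
The finitely many remaining $L$ are absorbed into a constant, and Lemma \ref{corr} completes the proof.
\end{proof}

\subsection*{Part 3: General $p(t)$ and Optimality}

\begin{proof}[Proof of Corollary \ref{maincor}]
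By Theorem \ref{known}, Theorem \ref{main} applies to $\Theta$. Let $\Phi_1,\Phi_2,\dots$ be the series it provides, and let $\eta>0$ be the infimum in (\ref{mainineq}). What follows is Robertson's substitution principle \cite{Rob}, applied to all factors at once.\\

\noindent Let $d=\deg p(t)$. A nonzero polynomial $N$ can be written uniquely as $N=\sum_{k=0}^{d-1}t^kN_k(p(t))$ with $N_k\in\F_q[t]$. For every Laurent series $X$,
\[\fr{N\cdot X(p(t))}=\sum_{k=0}^{d-1}t^k\cdot\fr{N_kX}(p(t)),\]
because the right side has negative degree and differs from $N\cdot X(p(t))$ by a polynomial. In both sums, the nonzero terms have distinct degrees modulo $d$. Fix $k$ with $N_k\neq0$. Then $|N|\ge|N_k|^d$ and $\intdist{N\cdot X(p(t))}\ge\intdist{N_kX}^d$. By uniqueness of the decomposition, $p(t)^e\mid N$ implies $t^e\mid N_k$, so $|N|_{p(t)}\ge|N_k|_t^d$. The product in the corollary is therefore at least $\eta^d$.
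\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Every factor in (\ref{mainineq}) other than $|N|$ is at most 1, which gives (ii). For any Laurent series $X$ and any $n\ge1$, solving $n$ linear equations in $n+1$ unknowns gives $N\neq0$ with $\deg N\le n$ and $\intdist{NX}<q^{-n}$. With $X=\Phi_1$, the product in (\ref{mainineq}) is at most $q^{n(1-\delta)}$, which gives (i).\\

\noindent For (iii), one may assume that $\Theta$ is irrational. Taking $X=\Theta$ then produces polynomials $N$ of arbitrarily large degree with $|N|\cdot\intdist{N\Theta}<1$. Fix $\ell\ge1$ and choose an infinite sequence of them whose degrees increase by at least $\ell$ at each step. Write $\fr{\Phi_1}=\sum_{i\ge1}\phi_it^{-i}$. The $e^{\text{th}}$ digit of $N\Phi_1$ is a nonzero multiple of $\phi_{e+\deg N}$ plus a combination of earlier coefficients. So, along the sequence, the events that the first $\ell$ digits of $N\Phi_1$ vanish are independent, each with probability $q^{-\ell}$. Almost surely one of them occurs, and then the infimum in (\ref{mainineq}) is at most $q^{-\delta\ell}$. Let $\ell$ tend to infinity.
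\end{proof}

\section{Open Problems}\label{sect:end}
\noindent Theorem \ref{main} and Proposition \ref{sharp} leave exactly one positive exponent undecided.

\begin{problem}
Are there $\Theta,\Phi\in\F_q((t^{-1}))$ with $\inf_{N\neq0}|N|\cdot|N|_t\cdot\intdist{N\Theta}\cdot\intdist{N\Phi}>0$?
\end{problem}

\noindent By (\ref{claim}), a series $\Phi$ whose defect is bounded independently of $L$ would give a positive answer, and would thereby disprove (\ref{LC}). The method of Section \ref{sect:constr} does not provide one, as the bound in Lemma \ref{pencil} is never smaller than $\sqrt L$. This is also the source of the restriction $\alpha>\frac12$.

\begin{problem}
Can (\ref{fineineq}) be achieved for every $\alpha>0$? Can the series $\Phi_i$ be given explicitly?
\end{problem}

\noindent Finally, the proof of Theorem \ref{main} makes no use of the characteristic. Corollary \ref{maincor} is restricted to odd $q$ only because no counterexample to $t$-$LC$, of folding type or otherwise, is known over a finite field of characteristic 2.

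\end{document}
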